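# Period Two and Global Stability of Fixed Points in Fractional Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelman's equations for period two points locate the loss of local stability of fixed points in fractional maps. We prove that for orders $0<\alpha\le1$ they also decide global stability. On an interval where a continuous nonlinearity has a single, linearly stable zero, all trajectories accumulating inside the interval converge, under all convergent perturbations, if and only if these equations have no nontrivial solution there. This criterion fails for every $1<\alpha<2$. For monotone nonlinearities, the period two bound on the slope guarantees convergence exactly up to a critical order $\alpha_*\in(1,2)$. In fractional difference maps $\alpha_*\approx1.48$.

**A continuous map of an interval with no period two orbit has only convergent orbits. In a fractional map each state depends on the whole past, and the usual proof of this fact no longer applies. We show that, for orders up to one, a system with a single stable fixed point still cannot sustain bounded oscillations or chaos unless it has a period two cycle. Global stability is thus reduced to two equations in two unknowns. Above a critical order, period three can appear first, even for a monotone nonlinearity.**

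## I. INTRODUCTION

Fractional and fractional difference maps model discrete systems with power-law memory. For orders $0<\alpha<2$, Edelman [1] showed that the limiting values $u,v$ of an asymptotically period two trajectory satisfy

$$G(u)+G(v)=0,\qquad u-v=W\,[G(u)-G(v)],\tag{1}$$

where $G$ is the nonlinearity and $W$ depends only on the memory kernel. He conjectured that Eq. (1) determines the range of stability of fixed points and tested this on the standard and logistic maps.

The local version of this conjecture is well understood. Linear stability of fractional difference equations is treated in [2,3]. The condition $0<G'(x_*)<1/W$ for a fixed point $x_*$ of a generalized fractional map with $0<\alpha<1$ was derived in [4]. Equations for cycles of arbitrary period are given in [5,6]; see also the review [7]. These results do not exclude longer cycles or chaos coexisting with a stable fixed point.

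Without memory, the global question is settled by Coppel's theorem [8]: all orbits of a continuous self-map of a compact interval converge if and only if it has no orbit of period two. Comparison with one-dimensional maps gives sufficient conditions for equations with delay [9], but delay can also destroy global stability while preserving local stability [10]. The circle criterion and the O'Shea–Zames–Falb multipliers of control theory [11,12] give other sufficient conditions, which require bounds on $G(x)/(x-x_*)$ or on the slope of $G$.

We prove the following results.

- For $0<\alpha\le1$, Eq. (1) gives a necessary and sufficient condition for global convergence to a single linearly stable fixed point (Theorem 3). Apart from differentiability at that point, $G$ need only be continuous.
- This criterion fails for every $0<\alpha<1$ if a second fixed point is allowed (Proposition 7). It fails for every $1<\alpha<2$ even with one fixed point (Proposition 8).
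- For $1<\alpha<2$, convergence holds for all monotone $G$ with slope below $1/W$ if and only if $\alpha\le\alpha_*$ (Theorem 9).

Throughout, we allow the initial term of the map to be perturbed by a convergent sequence. The convergence statements therefore include all unperturbed trajectories. The necessity statements and counterexamples provide cycles, and we do not claim that an unperturbed trajectory approaches them.

Section II collects the properties of the kernels. Section III contains the theorems and examples, and Sec. IV lists open questions.

## II. FRACTIONAL/FRACTIONAL DIFFERENCE MAPS

### A. Kernels

The maps of [1] have the form

$$x_n=f_n-\sum_{k=0}^{n-1}U(n-k)\,G(x_k),\qquad n\ge0.\tag{2}$$

We assume that $G:\mathbb R\to\mathbb R$ is continuous. With time step $h$, the kernels of fractional and fractional difference maps are, respectively,

$$U(n)=\frac{h^\alpha n^{\alpha-1}}{\Gamma(\alpha)},\qquad U(n)=\frac{h^\alpha\,\Gamma(n+\alpha-1)}{\Gamma(\alpha)\Gamma(n)},\qquad n\ge1.\tag{3}$$

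We put $U(0)=0$ and consider two wider classes of kernels.

- **Type I:** $U(n)=\int_{[0,1]}r^{n-1}d\mu(r)$ for a finite positive measure $\mu$, and $\sum U(n)=\infty$.
- **Type II:** $V(n)=U(n)-U(n-1)$ is of type I and tends to zero. Here $\mu$ denotes the measure of $V$, so $\mu(\{1\})=0$ and $\mu((0,1))>0$.

By the gamma and beta integrals, the kernels (3) are of type I for $0<\alpha<1$ and of type II for $1<\alpha<2$. Up to positive factors, the densities of $\mu$ are as follows.

| | fractional | fractional difference |
|---|---|---|
| $0<\alpha<1$ | $(-\ln r)^{-\alpha}$ | $r^{\alpha-1}(1-r)^{-\alpha}$ |
| $1<\alpha<2$ | $(1-r)r^{-1}(-\ln r)^{-\alpha}$ | $r^{\alpha-2}(1-r)^{1-\alpha}$ |

For $\alpha=1$ both kernels are of type I, with $\mu=h\delta_1$.

A *trajectory* is a solution of Eq. (2) in which $f_n$ is convergent (type I), or is a convergent sequence plus $cn+c'U(n)$ (type II). This covers the Caputo, Riemann–Liouville and Caputo difference initial terms in [1].

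The function $\hat U(z)=\sum U(n)z^n$ extends continuously to the closed unit disc without $z=1$. Put $W=-\hat U(-1)$. For types I and II, respectively,

$$W=\int\frac{d\mu}{1+r},\qquad \hat U+W=(1+z)\int\frac{d\mu}{(1+r)(1-rz)},\tag{4}$$

$$W=\int\frac{d\mu}{2(1+r)},\qquad \hat U+W=\frac{1+z}{1-z}\int\frac{1+rz}{1-rz}\,\frac{d\mu}{2(1+r)}.\tag{5}$$

In the notation of [1], $1/W=K_{C1s}$. For fractional difference maps, $\hat U=h^\alpha z(1-z)^{-\alpha}$ and $W=(h/2)^\alpha$.

We also use $z$ for the delay operator $(zx)_n=x_{n-1}$. A power series with absolutely summable coefficients (an $\ell^1$ series) then acts on bounded sequences. One-sided sequences are extended by zero.

### B. Inversion of the memory

We call $Q$ an *average* if

$$Q(z)=\int_{[0,1)}\frac{1-r}{1-rz}\,d\nu(r)$$

for a probability measure $\nu$. Its coefficients are nonnegative and sum to one, and $Q(0)>0$. If $\nu$ has finite support, the *depth* of $Q$ is the number of atoms, with each nonzero atom counted twice. Depth one means $Q\equiv1$.

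The next lemma is classical. Part (b) is one step of Wall's continued fraction [13]; for part (a) see also [14].

**Lemma 1.** *(a) If $P(z)=\int_{[0,1]}(1-rz)^{-1}d\tau$ for a probability measure $\tau$, and $P(1-)=\infty$, then $1/P=1-zQ$ for an average $Q$.*

*(b) If $Q$ is an average of depth $N\ge2$, then $\lambda=Q(0)\in(0,1)$ and $\lambda/Q=1-(1-\lambda)zQ_1$ for an average $Q_1$ of depth $N-1$.*

*Proof.* First let $P=\sum_{i=1}^k\tau_i/(1-r_iz)$, where $\tau_i>0$, $\sum\tau_i=1$ and $0\le r_1<\dots<r_k\le1$. With $w=1/z$, the function $m(w)=zP(z)=\sum\tau_i/(w-r_i)$ decreases between its poles. Hence it has $k-1$ simple zeros $s_i\in(r_i,r_{i+1})$. Partial fractions give

$$\frac{1-1/P}{z}=w-\frac1{m(w)}=c_0+\sum_{i=1}^{k-1}\frac{c_i}{1-s_iz},\qquad c_i=-\frac1{s_i\,m'(s_i)}>0.$$

Letting $w\to0$ shows that $c_0>0$ if $r_1>0$ and $c_0=0$ if $r_1=0$. Taking $P=Q/\lambda$ proves (b); the normalization $Q_1(1)=1$ follows from $Q(1)=1$.

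For (a), approximate $\tau$ weakly by finitely supported probability measures. The measures $c_0\delta_0+\sum c_i\delta_{s_i}$ have mass $P'(0)\le1$. A weak limit gives $Q=(1-1/P)/z=\int(1-rz)^{-1}d\tau_1$ with $\tau_1\ge0$. Since $Q(1-)=1$, there is no atom at $1$, and $d\nu=d\tau_1/(1-r)$ is a probability measure. ∎

**Lemma 2.** *For both types, $D=z/\hat U$ is an $\ell^1$ series with $D(1)=0$. If $0<\kappa<1/W$, then $(D+\kappa z)^{-1}$ is an $\ell^1$ series. Every bounded trajectory satisfies*

$$(Dx)_{n+1}+G(x_n)\to0.\tag{6}$$

*Every periodic solution of*

$$(Dx)_{n+1}+G(x_n)=0,\qquad n\in\mathbb Z,\tag{7}$$

*is a trajectory when restricted to $n\ge0$.*

*Proof.* For type I, Lemma 1(a) gives

$$D=(1-zQ_0)/U(1),\qquad Q_0=\sum_{j\ge1}b_jz^{j-1}\ \text{ an average}.\tag{8}$$

For type II, $D=(1-z)D_V$, where $D_V$ is the series (8) for $V$.

By Eq. (4), $\operatorname{Re}(\hat U+W)\ge0$ for type I. In Eq. (5) the first factor has nonnegative real part and the second has positive real part. In neither case can $\hat U+W$ equal the negative number $W-1/\kappa$. Thus $D+\kappa z=D(1+\kappa\hat U)$ does not vanish for $|z|\le1$, $z\ne0,1$. Its values at $0$ and $1$ are $1/U(1)$ and $\kappa$. By Wiener's lemma its inverse is an $\ell^1$ series.

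Applying $D$ to Eq. (2) shows that the left side of Eq. (6) equals $(Df)_{n+1}$. This tends to zero for convergent $f$, because $D(1)=0$. For type II it also tends to zero for $f_n=U(n)$, since $D\hat U=z$, and for $f_n=n$, since it is then a partial sum of the coefficients of $D_V$.

Finally, let $x$ be a periodic solution of Eq. (7). Then $G(x_n)$ is a combination of modes $\zeta^{-n}$, with $\zeta\ne1$ a root of unity, and the corresponding modes of $x$ are $-\hat U(\zeta)\zeta^{-n}$. Define $f_n$ by Eq. (2) and put $t_n=\int\zeta r^n(1-r\zeta)^{-1}d\mu$. Each mode contributes $-t_n$ to $f_n$ for type I, and $-(\zeta U(n)+t_n)/(1-\zeta)$ for type II. The mean of $x$ contributes a constant. Since $t_n$ converges, $f$ has the required form. ∎

We call periodic solutions of Eq. (7) *cycles*. By Lemma 2 they are exactly the periodic limits of trajectories. Since $D(-1)=1/W$, Eq. (7) reduces to Eq. (1) for period two. The solutions of Eq. (1) with $u\ne v$ are in turn the period two orbits of the ordinary map

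$$F(x)=x-2WG(x).\tag{9}$$

If $G(0)=0$ and $\kappa=G'(0)\in(0,1/W)$, Eq. (6) can be solved for $x$:

$$x_n=-\sum_{j=1}^n\rho_jR(x_{n-j})+o(1),\qquad \rho=\frac z{D+\kappa z},\quad R(x)=G(x)-\kappa x.\tag{10}$$

We write $\|\rho\|=\sum|\rho_j|$ and $\omega(\delta)=\max_{|x|\le\delta}|R(x)|=o(\delta)$.

## III. PERIOD TWO CYCLES AND GLOBAL STABILITY

### A. $0<\alpha\le1$

**Theorem 3.** *Let $U$ be of type I, and let $I$ be an open interval, possibly unbounded, containing $x_*$. Suppose that $(x-x_*)G(x)>0$ on $I\setminus\{x_*\}$, and that $G'(x_*)$ exists and lies in $(0,1/W)$. The following are equivalent:*

1. *Equation (1) has no solution $u\ne v$ in $I$.*
2. *There is no nonconstant cycle, of any period, in $I$.*
3. *Every bounded trajectory whose limit points lie in $I$ converges to $x_*$.*

The main step is Theorem 6, an inequality for arbitrary periodic sequences. To prove it, we bound the amplitude of an oscillation by the flow of an auxiliary differential equation. We then remove the memory one level of the continued fraction at a time, and show that this flow cannot gain amplitude over a period.

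Let $\chi(y,a)$ be a bounded Lipschitz function on $\mathbb R^2$, nondecreasing in $y$. For $M\ge0$, let $\Phi_M^{u\to v}$ map the value at $y=u$ of a solution of

$$da/dy=-M\chi(y,a)$$

to its value at $y=v$. These maps are increasing homeomorphisms of $\mathbb R$. They satisfy $\Phi_M^{v\to w}\Phi_M^{u\to v}=\Phi_M^{u\to w}$ and $\Phi_0^{u\to v}=\mathrm{id}$.

We use the standard comparison principle for a scalar equation $a'=\Psi(s,a)$ with Lipschitz $\Psi$. If $b$ is continuous and piecewise $C^1$, $b(0)=a(0)$, and $b'\le\Psi(s,b)$ on $[0,\ell]$, then $b(\ell)\le a(\ell)$. Equality holds only if $b$ solves the equation on $[0,\ell]$.

**Lemma 4.** *Let $0\le M<M'$ and $0<\lambda<1$. Put $w=\lambda v+(1-\lambda)u$ and $M''=[M'-(1-\lambda)M]/\lambda>M'$. Then*

$$\Phi_M^{v\to w}\,\Phi_{M'}^{u\to v}\le\Phi_{M''}^{u\to w}.$$

*If $M=0$ and both sides take the same value $b$ at some point, then $\chi(v,b)=\chi(w,b)$.*

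*Proof.* The case $u=v$ is trivial. The reflection $\chi(y,a)\mapsto-\chi(-y,a)$ reduces the case $v<u$ to $v>u$. We must show that

$$\Phi_{M'}^{u\to v}\le\Phi_M^{w\to v}\,\Phi_{M''}^{u\to w}.$$

Put $\ell=M'(v-u)=M''(w-u)+M(v-w)$. Each side is the time-$\ell$ map of an equation $da/ds=-\chi(Y(s),a)$. On the left, $Y=Y_1=u+s/M'$. On the right, $Y=Y_2$ rises from $u$ to $w$ with slope $1/M''$ and then, if $M>0$, from $w$ to $v$ with slope $1/M$.

Since $1/M''<1/M'$, we have $Y_2\le Y_1$. Hence $-\chi(Y_1,a)\le-\chi(Y_2,a)$, and comparison gives the inequality. Equality forces $\chi(Y_1,a)=\chi(Y_2,a)$ along the solution. For $M=0$, evaluation at $s=\ell$ gives the last claim. ∎

**Lemma 5.** *Let $y$ be $p$-periodic, let $Q$ be an average, and put $e=Qy$. For $0\le M<M'$ define*

$$H_n=\Phi_M^{y_n\to e_n}\,\Phi_{M'}^{e_{n-1}\to y_n}.$$

*Then $H_p\cdots H_1\le\mathrm{id}$. If $M=0$ and a $p$-periodic sequence satisfies $a_n=H_n(a_{n-1})$, then $\chi(y_n,a_n)=\chi(e_n,a_n)$ for all $n$.*

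*Proof.* The vector $(e_1,\dots,e_p)$ is the $\nu$-mean of a bounded $\mathbb R^p$-valued function of $r$, so it lies in the convex hull of the range of that function. We may therefore assume that $\nu$ has finite support, and use induction on the depth, for all $y,M,M'$ at once.

At depth one, $e=y$ and the product is $\Phi_{M'}^{y_0\to y_p}=\mathrm{id}$. Both claims follow.

At greater depth, take $\lambda,Q_1$ from Lemma 1(b) and put $u=Q_1e$. Then

$$e_n=\lambda y_n+(1-\lambda)u_{n-1}.$$

Write $\Phi_{M'}^{e_{n-1}\to y_n}=\Phi_{M'}^{u_{n-1}\to y_n}\Phi_{M'}^{e_{n-1}\to u_{n-1}}$. Lemma 4 gives

$$H_n\le K_n:=\Phi_{M''}^{u_{n-1}\to e_n}\,\Phi_{M'}^{e_{n-1}\to u_{n-1}}.$$

With $C_n=\Phi_{M'}^{e_n\to u_n}$ we have

$$C_nK_nC_{n-1}^{-1}=\Phi_{M'}^{e_n\to u_n}\,\Phi_{M''}^{u_{n-1}\to e_n}.$$

These are the maps of the lemma for the data $(e,Q_1,M',M'')$, and $Q_1$ has smaller depth. Since $C_p=C_0$, induction yields

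$$H_p\cdots H_1\le K_p\cdots K_1\le\mathrm{id}.$$

Now let $a_n=H_n(a_{n-1})$ be $p$-periodic. If $H_n(a_{n-1})<K_n(a_{n-1})$ for some $n$, then $a_p<a_0$, which is impossible. So equality holds for all $n$, and the last claim follows from Lemma 4. ∎

**Theorem 6.** *Let $U$ be of type I, let $x$ be any nonconstant periodic sequence, and put $g_n=-W(Dx)_{n+1}$. Then there are indices $n,m$ such that*

$$g_n>0>g_m,\qquad x_n-x_m\le2\min(g_n,-g_m).\tag{11}$$

*Proof.* The sequence $g$ has mean zero. It is not identically zero, because $z=1$ is the only zero of $D$ on the unit circle. So $g$ takes both signs.

By Eq. (4) and Lemma 1(a), there is an average $Q$ with $(\hat U+W)(1-zQ)=W(1+z)$. Multiplication by $D$ gives

$$(z+WD)(1-zQ)=W(1+z)D.$$

Put $y=x-g$ and $e=Qy$. Since $zy=(z+WD)x$ and $zg=-WDx$, we obtain $(1-zQ)y=-(1+z)g$. Equivalently,

$$x_n=y_n+g_n=e_{n-1}-g_{n-1}.\tag{12}$$

Suppose that no pair satisfies Eq. (11). Define

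$$A_+=\bigcup_{g_n>0}\{(y,a):a\le g_n,\ y\ge x_n-a\},$$

$$A_-=\bigcup_{g_m<0}\{(y,a):a\le-g_m,\ y\le x_m+a\}.$$

A common point would give $x_n-x_m\le2a\le2\min(g_n,-g_m)$. So these sets are disjoint. They are finite unions of closed convex polyhedra, and hence are at a distance $d>0$ from each other. Put

$$\chi=\max\{-1,\ 1-2\operatorname{dist}(\,\cdot\,,A_+)/d\}.$$

This function is bounded and Lipschitz, and it equals $\pm1$ on $A_\pm$. It is nondecreasing in $y$, because $A_+$ is preserved when $y$ increases. We apply Lemma 5 with $M=0$ and $M'=1$, and claim that

$$|g_n|\le H_n(|g_{n-1}|).\tag{13}$$

If $g_n+g_{n-1}=0$, then $H_n=\mathrm{id}$ by Eq. (12), and the claim holds. Otherwise put $\varepsilon=\operatorname{sign}(g_n+g_{n-1})$ and

$$\gamma(s)=-g_{n-1}+\varepsilon s,\qquad0\le s\le|g_n+g_{n-1}|.$$

By Eq. (12), the point $(x_n-\gamma,|\gamma|)$ moves from $(e_{n-1},|g_{n-1}|)$ to $(y_n,|g_n|)$. The map $H_n$ is the flow over this interval of

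$$da/ds=\varepsilon\,\chi(x_n-\gamma(s),a).\tag{14}$$

Where $|\gamma|$ decreases, its derivative is $-1\le\varepsilon\chi$. Where it increases, $\gamma$ lies between $0$ and $g_n$ and has sign $\varepsilon$. The moving point then belongs to $A_\varepsilon$, and the derivative is $1=\varepsilon\chi$. Comparison proves Eq. (13).

Since $H_p\cdots H_1\le\mathrm{id}$ and $|g|$ is periodic, equality holds in Eq. (13) for every $n$. Thus $|\gamma|$ solves Eq. (14). Moreover, the last claim of Lemma 5 gives

$$\chi(e_n,|g_n|)=\chi(y_n,|g_n|)=\operatorname{sign}g_n\qquad\text{whenever }g_n\ne0.$$

Suppose that $g_{n-1}\ne0$ and $g_n\ne-g_{n-1}$. At $s=0$ the derivative of $|\gamma|$ is $-\varepsilon\operatorname{sign}g_{n-1}$, while the right side of Eq. (14) is $+\varepsilon\operatorname{sign}g_{n-1}$. This is impossible. Therefore $g_n=(-1)^ng_0$ with $g_0\ne0$.

Equation (12) now reads $y_n=(Qy)_{n-1}$. Since $Q(0)>0$, a maximum of $y$ at $n$ forces a maximum at $n-1$, so $y$ is constant. For $g_n>0$ we get $x_n-x_{n+1}=2g_n=-2g_{n+1}$. This pair satisfies Eq. (11), a contradiction. ∎

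*Proof of Theorem 3.* Lemma 2 and the remark following it give $3\Rightarrow2\Rightarrow1$. Assume statement 1 and translate $x_*$ to $0$.

*Step 1. For all $v<0<u$ in $I$,*

$$2W\min(G(u),-G(v))<u-v.\tag{15}$$

Otherwise $F(u)\le v$ and $F(v)\ge u$. The map $\tilde F=\min(u,\max(v,F))$ sends $[v,u]$ into itself and exchanges the endpoints. Since $|F'(0)|<1$, the basin of $0$ under $\tilde F$ is an open subset of $(v,u)$. Let $(v',u')$ be its component containing $0$.

The map $\tilde F$ sends $(v',u')$ into itself and $\{v',u'\}$ into itself. Also $\tilde F=F$ on $(v',u')$, and hence on its closure. Neither endpoint is fixed by $F$, because $G$ has no other zero in $I$. So $F$ exchanges $u'$ and $v'$, contrary to statement 1.

*Step 2. A uniform margin.* Take a trajectory as in statement 3, and a compact interval $J\subset I$ whose interior contains $0$ and all its limit points. There are $c>0$ and $\vartheta<1$ such that, on $J$,

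$$|G(x)|\ge c|x|,\qquad2W\min(G(u),-G(v))\le\vartheta(u-v)\quad(v<0<u).\tag{16}$$

Indeed, the ratio of the two sides of Eq. (15) is continuous away from $(0,0)$ and vanishes when exactly one of $u,v$ is zero. Its upper limit at $(0,0)$ is at most $\kappa W<1$, where $\kappa=G'(0)$. Fix $\eta\in(0,1)$ with $(1+\eta)\vartheta<1-\eta$.

*Step 3. Closing a segment of the trajectory.* Suppose that $x_n\not\to0$, and let $0<\delta<\limsup|x_n|$. Put $R_n=R(x_n)$ if $|x_n|>\delta$, and $R_n=0$ otherwise. Choose $k$ so that $\sup|R_n|\sum_{j>k}|\rho_j|\le\delta^2$.

The vectors $(R_n,\dots,R_{n-k+1})$ are bounded. Hence there are arbitrarily large $n_1<n_2$ such that

$$n_2-n_1\ge k,\qquad|x_{n_2}|>\delta,\qquad|R_{n_1-j}-R_{n_2-j}|\le\delta^2\quad(0\le j<k).$$

Take $n_1$ so large that, for $n>n_1$, we have $x_n\in J$ and the remainder in Eq. (10) is at most $\delta^2$.

Let $\tilde R$ be the periodic extension of $(R_n)_{n_1<n\le n_2}$, and put $\tilde x=-\rho\tilde R$. Then

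$$\tilde G_n:=-(D\tilde x)_{n+1}=\kappa\tilde x_n+\tilde R_n.$$

By Eq. (10), for $n_1<n\le n_2$,

$$|\tilde x_n-x_n|\le\|\rho\|\,(\omega(\delta)+\delta^2)+3\delta^2=o(\delta).$$

We associate a point $\xi_n$ with each such $n$.

- If $|x_n|>\delta$, put $\xi_n=x_n$. Then $\tilde G_n-G(\xi_n)=\kappa(\tilde x_n-x_n)$.
- If $|x_n|\le\delta$, put $\xi_n=\tilde x_n$. Then $|\xi_n|\le2\delta$ for small $\delta$, and $\tilde G_n-G(\xi_n)=-R(\xi_n)$.

In both cases, if $\delta$ is small enough, $\xi_n\in J$ and Eq. (16) gives

$$|\tilde x_n-\xi_n|\le\eta|\xi_n|,\qquad|\tilde G_n-G(\xi_n)|\le\eta|G(\xi_n)|.$$

In particular $\tilde G_{n_2}\ne0$, so $\tilde x$ is nonconstant. Whenever $\tilde G_n>0>\tilde G_m$, we have $\xi_n>0>\xi_m$ and

$$2W\min(\tilde G_n,-\tilde G_m)\le(1+\eta)\vartheta(\xi_n-\xi_m)<(1-\eta)(\xi_n-\xi_m)\le\tilde x_n-\tilde x_m.$$

This contradicts Theorem 6. ∎

Coppel's theorem allows any number of fixed points. With memory, a second fixed point can already invalidate the conclusion.

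**Proposition 7.** *For every nonconstant kernel of type I there is a Lipschitz $G$ with exactly two zeros, one of them linearly stable, which has a cycle of period three and no cycle of period two.*

*Proof.* Normalize $U(1)=1$, and let $\nu$ be the measure of $Q_0$ in Eq. (8). Since $U$ is nonconstant, $\nu\ne\delta_0$. For a 3-periodic $x$, put $G_n=-(Dx)_{n+1}$ and $t_n=x_n-2WG_n$. At $(x_1,x_2,x_3)=(0,0,1)$,

$$G_1=\int\frac{r\,d\nu}{1+r+r^2}>0,\qquad 0<G_3=\int\frac{d\nu}{1+r+r^2}<\int\frac{d\nu}{1+r}=\frac1{2W},$$

and $G_2=-G_1-G_3<0$. Thus $t_1<0$ and $t_2,t_3>0$. For $x=(0,\epsilon,1)$ with small $\epsilon>0$, we still have $t_1<0$, and $t_2,t_3>2\epsilon$.

Let $F$ be continuous, affine on $(-\infty,\epsilon]$ and on $[\epsilon,2\epsilon]$, with $F(0)=t_1$, $F(\epsilon)=t_2$, and $F=t_3$ on $[2\epsilon,\infty)$. Define $G$ by Eq. (9). Then $x$ is a cycle. The zeros of $G$ are one point of $(0,\epsilon)$ and the point $t_3$, where $G'=1/(2W)$. The map $F$ increases on $(-\infty,\epsilon]$ and sends every other point to $t_3$ in at most two steps. So it has no period two orbit. ∎

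### B. $1<\alpha<2$

**Proposition 8.** *For every kernel of type II there is a smooth odd $G$ with $0<G'(0)<1/W$ and $0<G(x)/x<1/W$ for $x\ne0$, which has a nonconstant cycle but no cycle of period two.*

*Proof.* Put $k_{jN}=(-1)^j$, and $k_n=0$ when $N\nmid n$. For $0\le\kappa<1/W$, let $x$ be the solution of $(D+\kappa z)x=-zk$ with $x_{n+N}=-x_n$. It depends continuously on $\kappa$, because such sequences have no constant Fourier mode. For $\kappa=0$,

$$x_n-x_{n-1}=-\int\frac{r^{n-1}}{1+r^N}\,d\mu<0,\qquad1\le n\le N.$$

Hence $|x_n|<x_0$ for $N\nmid n$, and $2x_0=x_0-x_N\ge U(N)/2$. Choose $N$ with $U(N)>4W$. For small $\kappa>0$ we then have $\kappa+1/x_0<1/W$, and still $|x_n|<x_0$ for $N\nmid n$.

Let $\beta$ be smooth, odd and supported close to $\pm x_0$, with $\beta(x_0)=1$ and $0\le\beta\le1$ on $(0,\infty)$. Then $G(x)=\kappa x+\beta(x)$ satisfies the stated bounds and has the cycle $x$. Since $|F(x)|<|x|$ for $x\ne0$, there is no cycle of period two. ∎

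The nonlinearity in this example is not monotone. Let $\mathcal M$ be the class of nondecreasing $G$ that have a Lipschitz constant $L<1/W$ and a zero $x_*$ with $G'(x_*)>0$. For these $G$, Eq. (1) has only the trivial solution. For a kernel of type II, define

$$W_3=\frac13\int\frac{1+2r}{1+r+r^2}\,d\mu=-\frac23\operatorname{Re}\hat V(e^{-2\pi i/3}).\tag{17}$$

**Theorem 9.** *Let $U$ be of type II. Every bounded trajectory converges to $x_*$, for every $G\in\mathcal M$, if and only if $W_3\le W$. If $W_3>W$, some $G\in\mathcal M$ has a cycle of period three.*

*For each family (3) there is an $\alpha_*\in(1,2)$, independent of $h$, such that $W_3\le W$ exactly when $\alpha\le\alpha_*$. For fractional difference maps, $\alpha_*\approx1.48$ is the root in $(1,2)$ of*

$$\sin(\pi\alpha/6)=(\sqrt3/2)^{\alpha+1}.\tag{18}$$

The proof uses the rearrangement multipliers of [11,12]. Periodic obstructions to such multipliers were studied in [15,16]. We show that for type II kernels the period three obstruction is the only one at slope $1/W$.

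*Proof. Necessity.* Let $G_n$ be 3-periodic with $(G_0,G_1,G_2)=(2,-1,-1)$. The periodic solution of $(Dx)_{n+1}=-G_n$ is determined, up to a constant, by

$$x_n-x_{n-1}=-\int\frac{G_{n-1}+rG_{n-2}+r^2G_{n-3}}{1-r^3}\,d\mu.$$

This gives $x_2-x_1=\int(1-r)(1+r+r^2)^{-1}d\mu>0$ and $x_0-x_2=3W_3$. Choose the constant so that $x_0=2W_3$. Then $x$ is a cycle for

$$G(x)=\max\{-1,\min\{2,x/W_3\}\},$$

which belongs to $\mathcal M$ if $W_3>W$.

*The multiplier.* Let $W_3\le W$. We claim that, for some $q\ge3$,

$$Z=(q-1)(1-z)+(1-z^{-2})\quad\text{satisfies}\quad\operatorname{Re}[Z(\hat U+W)]\ge0\tag{19}$$

for all $z=e^{-i\theta}\ne1$. Write $c=\cos\theta$, $\Delta=1-2rc+r^2$, $\Delta_0=1+r+r^2$ and $dm=d\mu/(2+2r)$. Define

$$A=\int\Big[\frac{2(1-r)}\Delta-1\Big]dm,\qquad B=\int\Big[\frac{2r(1-r)}\Delta+1\Big]dm.$$

The integral in the second formula of Eq. (5) equals $\frac12(A+B)-\frac i2(B-A)\cot\frac\theta2$. Therefore

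$$\operatorname{Re}[(1-z)(\hat U+W)]=(1+c)A,$$

$$\operatorname{Re}[(1-z^{-2})(\hat U+W)]=(1+c)[A-(1+2c)B].$$

At $c=-1/2$ we have $A=3(W-W_3)$. Using $\Delta_0-\Delta=r(1+2c)$, we obtain

$$\operatorname{Re}[Z(\hat U+W)]=(1+c)\big[3q(W-W_3)+(1+2c)C(c)\big],$$

$$C(c)=\int\Big[\frac{2r(1-r)}\Delta\Big(\frac q{\Delta_0}-1\Big)-1\Big]dm.$$

For $q\ge3$, the function $C$ is nondecreasing in $c$. For $q=3$ we have $C(-1/2)\le0$, because $2r(1-r)\le1/2$ and $(3-\Delta_0)/\Delta_0^2\le2$. As $q\to\infty$, $C(-1/2)\to\infty$. Choose $q\ge3$ with $C(-1/2)=0$. Then $(1+2c)C(c)\ge0$, which proves Eq. (19).

*Convergence.* Let $G\in\mathcal M$ with $x_*=0$, and let $x$ be a bounded trajectory. Extend $x_0,\dots,x_{N-1}$ periodically to $\tilde x$, put $\tilde G_n=-(D\tilde x)_{n+1}$, and denote the mean over a period by $\langle\cdot\rangle$. Equation (6) and the summability of $D$ give $\langle|\tilde G-G(\tilde x)|^2\rangle\to0$ as $N\to\infty$.

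Both $G(x)$ and $w(x)=x-G(x)/L$ are nondecreasing. By the rearrangement inequality, $\langle G(\tilde x)\,(1-z^j)w(\tilde x)\rangle\ge0$ for every integer $j$. Parseval's identity, Eq. (19) and $\operatorname{Re}Z\ge|1-z|^2$ now give

$$o(1)\le\big\langle\tilde G\cdot Z(\tilde x-\tilde G/L)\big\rangle\le-(1/L-W)\,\big\langle|(1-z)\tilde G|^2\big\rangle.$$

Thus the increments of $G(x_n)$ tend to zero in mean square.

Since $D(1)=0$, the $\ell^1$ norm of $D\,(1+z+\dots+z^{k-1})/k$ tends to zero as $k\to\infty$. By Eq. (6), the mean of $G(x_n)$ over a late block of $k$ consecutive indices is therefore small when $k$ is large. For fixed $k$, there are arbitrarily late blocks on which all increments are arbitrarily small. Consequently, for every $\delta>0$ and all large $k$, there are arbitrarily late blocks of length $k$ on which $|x_n|\le\delta$.

Take $\delta$ so small that $\|\rho\|\omega(\delta)\le\delta/2$. Take $k$ so large that the terms with $j>k$ in Eq. (10) total at most $\delta/4$, and a block so late that the remainder stays below $\delta/4$. By induction, $|x_n|\le\delta$ from that block onward. Hence $x_n\to0$.

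*The critical order.* Equations (5) and (17) give

$$W_3-W=\int\frac{r^2+3r-1}{6(1+r)(1+r+r^2)}\,d\mu.$$

The integrand changes sign once on $[0,1]$, from negative to positive. By the table in Sec. II A, the ratio of the densities for $\alpha'>\alpha$ strictly increases with $r$. So if the integral is nonnegative at $\alpha$, it is positive at every larger order.

The moments $V(n)$, and hence this integral, are continuous in $\alpha\in[1,2]$. The integral is negative at $\alpha=1$, where the measure of $V$ is $h\delta_0$, and positive at $\alpha=2$, where it is $h^2\delta_1$. This proves that $\alpha_*$ exists and is unique. For fractional difference maps, $\hat V=h^\alpha z(1-z)^{1-\alpha}$, so

$$W_3=2h^\alpha\,3^{-(\alpha+1)/2}\sin(\pi\alpha/6).$$

Equating this to $W=(h/2)^\alpha$ gives Eq. (18). ∎

### C. Examples

In these examples $U$ is any kernel of type I.

#### 1. Families with a single fixed point

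**Corollary 10.** *Let $G=KG_1$, where $xG_1(x)>0$ for $x\ne0$, $G_1'(0)>0$, and $G_1(x)=o(|x|)$ at infinity. Put*

$$\sigma=\sup_{v<0<u}\frac{2\min(G_1(u),-G_1(v))}{u-v}\ \ge\ G_1'(0).$$

*If $0<K<1/(\sigma W)$, the solution of Eq. (2) with $f_n=x_0$ tends to zero for every $x_0\in\mathbb R$. If $1/(\sigma W)<K<1/(G_1'(0)W)$, the linearly stable fixed point coexists with a cycle of period two.*

*Proof.* The second claim follows from Step 1 of the proof of Theorem 3. In the first case Eq. (1) has no nontrivial solution, so it suffices to prove boundedness. With $x_k=x_0$ for $k<0$, Eq. (8) gives

$$x_{n+1}=b_1x_n-U(1)G(x_n)+\sum_{j\ge2}b_jx_{n+1-j}.$$

For all large $X$ we have $|b_1x-U(1)G(x)|\le b_1X$ on $[-X,X]$. Since $b_j\ge0$ and $\sum b_j=1$, the trajectory stays in any such interval that contains $x_0$. ∎

The ratio of the global threshold to the local one is thus $G_1'(0)/\sigma$. It does not depend on the order, the time step or the kernel.

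#### 2. Standard and logistic families

For $G=K\sin x$ and $0<K<1/W$, we have $|F(x)|<|x|$ on $(-\pi,\pi)\setminus\{0\}$. Every trajectory whose limit points, including infinite ones, lie in $(-\pi,\pi)$ therefore tends to zero.

For $G=x-Kx(1-x)$ with $K>1$, take $I=(0,\infty)$ and $x_*=(K-1)/K$. As found in [1], a nontrivial solution of Eq. (1) satisfies

$$K^2(u-v)^2=(K-1)^2-W^{-2}.$$

Hence, on the whole range of linear stability $1<K<1+1/W$, every bounded trajectory with $\liminf x_n>0$ tends to $x_*$. Here $G(x)/(x-x_*)=Kx$ is unbounded on $I$, so the sector hypothesis of the circle criterion does not hold.

## IV. CONCLUSION

For $0<\alpha\le1$, the period two equations of [1] are an exact test of global stability for a single linearly stable fixed point. If they have only the trivial solution, then cycles of all periods and all other persistent bounded oscillations, including chaos, are excluded. Propositions 7 and 8 show that neither the uniqueness of the fixed point nor the bound on the order can be dropped. For monotone nonlinearities, the period two bound on the slope remains sufficient exactly up to $\alpha_*$.

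These results concern maps; we have not considered the conjecture of [1] on continuous systems. The following questions remain open here.

- Does Theorem 3 hold in the marginal cases $G'(x_*)=0$ and $G'(x_*)=1/W$?
- With a single fixed point and $\alpha<1$, does more of the Sharkovsky ordering survive? For example, does period three force period four?
- For $\alpha>\alpha_*$, what is the largest slope that guarantees convergence for all monotone nonlinearities?
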